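\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{stmt}{3pt}{3pt}{\itshape}{}{\bfseries}{}{1em}{(\thmnumber{#2})}
\theoremstyle{stmt}
\newtheorem{stmt}{}[section]

\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\word}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Language Generation in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleinberg and Mullainathan showed that an agent with unlimited time can learn to generate new strings from an unknown language even when it cannot identify the language. We ask what becomes of this contrast when the agent has polynomial time and must succeed after polynomially many examples, and we answer the question for regular and context-free languages.
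From examples alone, generation is as hard as $\NP$: polynomial-size circuits can generate from all regular languages, with a number of mistakes polynomial in the number of states, if and only if $\NP\subseteq\Ppoly$.
For a grammar with $n$ nonterminals and examples of length at most $\ell$, splicing two examples at random still succeeds at rate $1/(n\cdot\poly(\ell))$, and this dependence on $n$ is optimal if one-way functions exist.
One bit of feedback changes the answer. If the agent is told when it has made a mistake, then a deterministic polynomial-time algorithm generates from every context-free language with $T^{2/3}\poly(n,\ell)$ mistakes in $T$ steps. In contrast, learning to recognize these languages is cryptographically hard even with membership queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Why is it feasible to learn to produce new, valid sentences from a sample of old ones? One appealing answer is that producing sentences of a language is easier than learning the language. To account for anything that happens in practice, this answer has to hold for algorithms with reasonable amounts of time and data. This paper studies when it does.

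\xhdr{Language Generation in the Limit}
In the model of Kleinberg and Mullainathan \cite{KM}, an adversary lists the strings of an unknown language $K$, and after each one an algorithm tries to output a string of $K$ that has not been listed. They proved that for any countable collection of candidates for $K$, some algorithm errs only finitely often. Identifying $K$ from the same data is impossible even for regular languages \cite{Gold,Angluin}. Later work has characterized the collections that allow generation \cite{LHJG} and studied how much of $K$ a generator can cover \cite{KMV,KW}.

These results put no limit on resources. The last mistake can come extremely late, even for regular and context-free languages \cite{ABCK,BC}. But Kleinberg, Peale and Reingold \cite{KPR} showed that the \emph{number} of mistakes can be kept linear in the description length of $K$, using a search that takes exponential time. The remaining issue is therefore computation.

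Jimenez, Kozachinskiy and Opazo \cite{JKO} introduced the polynomial-time version of the problem, for languages of strings of one fixed length. They gave algorithms for parities, 2-CNFs and some other families. Using digital signatures, they proved that disjunctions of three literals are hard if one-way functions exist; since such disjunctions have small automata, this is already cryptographic evidence against efficient generation of regular languages. They also gave a family that is easy to generate and cryptographically hard to learn. Li et al.\ \cite{LHSJG} proved a lower bound for infinite languages relative to a random oracle, and asked about natural classes such as the regular and context-free languages. Signatures also underlie the hardness results for related sampling problems \cite{UV,DDS,KLZ}.

\xhdr{Our Results: Language Generation in Polynomial Time}
We prove three things.

First, efficient generation of regular languages from examples is \emph{equivalent} to the tractability of $\NP$. Polynomial-size circuits can generate from every $n$-state automaton with $\poly(n)$ mistakes exactly when $\NP\subseteq\Ppoly$. Otherwise, every efficient generator can be made to fail on almost all of its outputs, for any polynomial number of examples, even if the examples are independent samples. The lower bound assumes nothing about how the generator represents the language. As far as we know, no comparable theorem is available for \emph{learning} automata. There, $\NP$-hardness is known when the form of the hypothesis is restricted \cite{PW}, unrestricted hardness comes from cryptographic or average-case assumptions \cite{KV}, and there are formal obstacles to using worst-case assumptions instead \cite{ABX}.

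Second, we find how much can be done efficiently from examples alone. The generator that exchanges random substrings between two examples succeeds at rate $1/n$, up to factors polynomial in the string length, on every context-free grammar with $n$ nonterminals. If one-way functions exist, no efficient generator improves on this dependence on $n$, even for automata.

Third, a generator that is told when it errs can generate from \emph{every} context-free language in polynomial time, with a fraction of mistakes that tends to zero polynomially fast. This result is unconditional. Angluin and Kharitonov \cite{AK} showed that if RSA is hard to invert, then no polynomial-time algorithm can learn to predict membership in context-free languages, even from labeled examples and membership queries. So the separation between generating and learning does have a polynomial-time form, and it holds for the whole class of context-free languages.

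\xhdr{General Connections to Language Modeling}
Language models are usually trained first on examples and then on judgments of their own outputs. Previous studies of feedback in generation concern the information that it supplies \cite{CP,BPZ,BC}. For the languages considered here, no extra information is needed to keep the number of mistakes small, by \cite{KPR}. Our results show that feedback also has a purely computational role. On the same languages and the same examples, it raises the best efficient success rate from about $1/n$ to nearly $1$, and it does so even if only a vanishing fraction of the outputs are checked.

\section{Formal Model and Results}
\label{sec:model}

All strings are binary. An adversary chooses an infinite language $K$ and presents distinct \emph{examples} $w_1,w_2,\ldots$ from it. Let $S_t=\{w_1,\ldots,w_t\}$. In step $t$ the generator receives $w_t$ and outputs a string $a_t$. The step is a \emph{success} if $a_t\in K-S_t$ and a \emph{mistake} otherwise. The \emph{success rate} on $w_1,\ldots,w_T$ is the expected fraction of the first $T$ steps that are successes. Our algorithms do not need the adversary to list all of $K$. Our lower bounds use finite sequences, which can be continued to complete enumerations.

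Write $\|S_t\|=\sum_{i\le t}(|w_i|+1)$. A generator, possibly randomized, is \emph{efficient} if step $t$ takes time polynomial in $\|S_t\|$. An efficient generator \emph{with advice} may also read a string of polynomial length that depends only on $\|S_t\|$; equivalently, it is computed by polynomial-size circuits. By an \emph{automaton} we mean a deterministic finite automaton. Logarithms are to base $2$ unless written $\ln$.

\xhdr{Generation and NP}
Our first main result is the following equivalence.

\begin{stmt}
\label{st:equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $\NP\subseteq\Ppoly$.
\item[(b)] Some deterministic efficient generator with advice makes $O(n\log^2 n)$ mistakes in total whenever $K$ is accepted by an automaton with $n\ge2$ states.
\item[(c)] Some efficient generator with advice makes $\poly(n)$ mistakes in expectation whenever $K$ is accepted by an automaton with $n$ states.
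\end{itemize}
If $\mathrm{P}=\NP$, then (b) holds without advice.
\end{stmt}

Recall that (a) would collapse the polynomial hierarchy \cite{KL}. The implication from (c) to (a) holds in a much stronger form.

\begin{stmt}
\label{st:hard}
Suppose $\NP\not\subseteq\Ppoly$. For all $\gamma\ge1$ and $\eps\in(0,1)$ there is a $\delta>0$ with the following property. For every efficient generator with advice and infinitely many $n$, there is an infinite language $K$ accepted by an automaton with at most $n$ states, and a sequence of $T\ge n^{\gamma}\ell^{1-\eps}$ distinct strings of $K$, all of one length $\ell\le\poly(n)$, on which the success rate is at most $n^{-\delta}$.

The same conclusion holds if the $T$ examples are drawn independently and uniformly, with repetitions allowed, from a suitable set of $T$ such strings.
\end{stmt}

We prove \rf{st:hard} in Section \ref{sec:hard} and complete the proof of \rf{st:equiv} in Section \ref{sec:easy}.

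\xhdr{The Best Rate from Examples Alone}
By a \emph{grammar of size $n$} we mean a context-free grammar with $n$ nonterminals in Chomsky normal form: each rule replaces a nonterminal by two nonterminals or by one letter. We leave the empty string out of $K$ when discussing grammars. With this convention, every context-free language has a grammar, and an automaton with $n$ states gives a grammar of size $n+2$.

\begin{stmt}
\label{st:splice}
There is an efficient generator with the following property. If $K$ has a grammar of size $n$, then on any sequence of $T\ge1056\,n^3\ell^5$ distinct examples of length at most $\ell$, the success rate is at least $1/(8n\ell^4)$.
\end{stmt}

\begin{stmt}
\label{st:tight}
Suppose there are one-way functions secure against polynomial-size circuits. Fix an efficient generator with advice, an integer $\gamma\ge1$, and $\eps>0$. For all large $n$, there is an infinite language $K$ accepted by an automaton with at most $n$ states, and a sequence of $n^\gamma$ distinct strings of $K$, all of one length $\ell\le n^\eps$, on which the success rate is at most $5\ell/n$.
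\end{stmt}

Under this assumption, then, the best efficient success rate on strings of length at most $n^\eps$ is $n^{-1\pm O(\eps)}$, for automata and for grammars alike. Both statements are proved in Section \ref{sec:splice}.

\xhdr{Generation with Feedback}
Now suppose that after any step that is a mistake, the generator may receive a \emph{flag} saying so. Successes are never flagged. Our second main result is proved in Section \ref{sec:feedback}.

\begin{stmt}
\label{st:feedback}
There is a deterministic efficient generator with the following property. If $K$ has a grammar of size $n$ and the first $T$ examples have length at most $\ell$, then at most $T^{2/3}\poly(n,\ell)$ of the first $T$ steps are flagged. The generator is not given $n$, $\ell$ or $T$.
\end{stmt}

If every mistake is flagged, the success rate is thus at least $1-\eps$ once $T\ge\poly(n,\ell,1/\eps)$. If each output is checked independently with probability $T^{-1/6}$, then the expected number of checks is $T^{5/6}$ and the expected number of mistakes is at most $T^{5/6}\poly(n,\ell)$. We have not tried to optimize the polynomial, and its degree is large.

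\section{Initial Observations}
\label{sec:obs}

\subsection{The Failure of a Direct Reduction}

To prove hardness, one would like to encode a satisfiability instance so that any new string of $K$ reveals a satisfying assignment. This runs into three difficulties. A single hard instance costs the generator only one mistake, since the next example gives the answer away; so we need $T$ instances, each of which stays hard after the earlier ones have been solved. Next, $T$ must exceed the mistake bound, so the automaton is far too small to store the instances. Finally, no small automaton could accept only the correct answers, since splicing would then find new ones.

We overcome the last two difficulties by using the fact that the generator never sees the automaton or its verdicts. The instances will be written into the examples, and the automaton will hold only a random fingerprint of them. It will accept many incorrect strings, but the examples will carry no information about which ones.

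It is convenient to state the instances as linear equations. A \emph{system of order $b$} is a matrix $A\in\{-2,\ldots,2\}^{b\times b}$, with rows and columns numbered from $0$. A \emph{solution} is a vector $x\in\{0,1\}^b$ with $x_0=1$ and $Ax=0$.

\begin{stmt}
\label{st:system}
A Boolean circuit can be converted in polynomial time into a system whose solutions are in bijection with its satisfying assignments. The bijection is computable in polynomial time in both directions, and the order of the system can be increased at will.
\end{stmt}

\begin{proof}
Assume that all gates are NAND gates. Besides $x_0$, use one variable for each input, and two variables $z,s$ for each gate. If the gate reads the values $u$ and $v$, impose the equation $u+v+2z-s-2x_0=0$. For $u+v=0,1,2$ it forces $(z,s)=(1,0),(1,1),(0,0)$ respectively, so $z$ is the value of the gate and $s$ is determined. Add the equation $z-x_0=0$ for the output gate, and make the matrix square with rows of zeros. To increase the order, add variables $x_j$ with equations $x_j=0$.
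\end{proof}

\subsection{Generation and Rectangles}

Both of our algorithms for grammars rely on substituting one substring for another, an idea with a long history in grammatical inference and data augmentation \cite{CE,Andreas}.

A \emph{context} is a pair of strings $c=(u,v)$, a \emph{filler} is a nonempty string $y$, and $c[y]$ denotes $uyv$. A \emph{cut} of $w$ is a pair $(c,y)$ with $c[y]=w$. A string of length $\ell$ has $\ell(\ell+1)/2\le\ell^2$ cuts. A \emph{rectangle} is the product of a set of contexts and a set of fillers.

Suppose that $K$ has a grammar of size $n$. For a nonterminal $X$, let $R_X$ be the rectangle of all pairs $((u,v),y)$ such that the start symbol derives $uXv$ and $X$ derives $y$. Then
\[
c[y]\in K\quad\text{for all }(c,y)\in R_X .
\]
Fix a parse tree for each string of $K$. A node labeled $X$ determines a cut of the string that lies in $R_X$; we call these the \emph{parse cuts}. They appear only in the analysis, since the generator does not know the grammar.

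Each of our two analyses will declare certain fillers to be \emph{heavy}. Given such a declaration, call a filler \emph{basic} if it is a single letter or the concatenation of two heavy fillers.

\begin{stmt}
\label{st:basic}
Let $w\in K$. If all parse cuts of $w$ have heavy fillers, then $w$ is basic. Otherwise, some parse cut of $w$ has a filler that is basic and not heavy.
\end{stmt}

\begin{proof}
Consider the root of the parse tree in the first case, and a lowest node whose filler is not heavy in the second. This node either produces a single letter or has two children with heavy fillers.
\end{proof}

\section{Hardness of Generation for Regular Languages}
\label{sec:hard}

We prove \rf{st:hard} in two parts. We first find a list of systems in which the solutions of some do not help with the others. We then construct small automata that check solutions to this list. Throughout, $d$ is a fixed positive integer, $b$ is large, and $T=b^d$.

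\xhdr{Hard lists}
Let $U_b$ be the set of systems of order $b$ with exactly one solution. For each $b$, let $I$ be a random sequence of at most $T$ indices from $\{1,\ldots,T\}$, whose distribution depends only on $b$. Let $F$ be a randomized algorithm with running time $\poly(b)$ and advice that depends only on $b$. We give $F$ a list $A_1,\ldots,A_T\in U_b$, the sequence $I$, and the solution of $A_k$ for every $k$ in $I$. It \emph{wins} if it outputs an index $j$ that is not in $I$, together with the solution of $A_j$.

The next statement adapts the counting argument of Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti for games between a student and a teacher \cite{KPT}.

\begin{stmt}
\label{st:lists}
If $\NP\not\subseteq\Ppoly$, then for infinitely many $b$ there is a list on which $F$ wins with probability at most $1/T$.
\end{stmt}

\begin{proof}
Suppose that for all large $b$, $F$ wins with probability greater than $1/T$ on every list. Let $B\subseteq U_b$ be nonempty, and draw $A_1,\ldots,A_T$ independently and uniformly from $B$. For some $j$, the probability that $F$ wins with index $j$ exceeds $1/T^2$. By averaging, we can fix $I$, the coins of $F$, and all $A_k$ with $k\ne j$, so that the probability over $A_j$ alone still exceeds $1/T^2$. Since this probability is positive, $j$ is not in $I$. All inputs of $F$ other than $A_j$ are now constants, including the solutions it is given. We obtain a circuit that solves more than a $1/T^2$ fraction of the systems in $B$, and its size is bounded by a polynomial in $b$ that does not depend on $B$.

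Start with $B=U_b$, remove the systems solved by this circuit, and repeat. As $|U_b|\le5^{b^2}$, nothing remains after $2b^2T^2$ rounds. Solutions can be checked, so the circuits combine into one circuit of size $\poly(b)$ that solves every system in $U_b$.

Valiant and Vazirani \cite{VV} give a randomized polynomial-time map on circuits that preserves unsatisfiability, and that takes a satisfiable circuit to one with exactly one satisfying assignment with at least inverse-polynomial probability. Apply this map, convert the result by \rf{st:system}, run our circuit, and check its answer. This test never accepts an unsatisfiable input, and it accepts a satisfiable one with inverse-polynomial probability. Polynomially many repetitions bring the error on inputs of length $s$ below $2^{-s}$, so one choice of coins works for all of them. Hence $\NP\subseteq\Ppoly$.
\end{proof}

\xhdr{Encoding a list as a string}
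Our automata will have too few states to keep track of their position in the input. We therefore give the input a nested structure whose levels can be counted separately.

Let $D=d+2$ and $\Gamma=\{-2,\ldots,2\}\times\{0,1\}$. We use the alphabet $\Gamma\cup\{\#_1,\ldots,\#_D\}$, with its symbols written as binary strings of one fixed length. A \emph{$0$-block} is a letter $(\alpha,\beta)\in\Gamma$. For $1\le j\le D$, a \emph{$j$-block} consists of one or more $(j-1)$-blocks, called its \emph{children}, followed by $\#_j$. A $D$-block is \emph{full} if every $j$-block in it with $j\ge1$ has exactly $b$ children.

The letters of a full $D$-block are indexed by $i=(i_1,\ldots,i_D)\in\{0,\ldots,b-1\}^D$, where $i_j$ says which child of the enclosing $j$-block contains the letter. We read $i_1$ as a row, $i_2$ as a column, and $(i_3,\ldots,i_D)$ as a number $k(i)\in\{1,\ldots,T\}$.

Fix a list $A_1,\ldots,A_T$ of systems of order $b$. For an index $k$ and a vector $x\in\{0,1\}^b$ with $x_0=1$, let $\word{k,x}$ be the full $D$-block with letters
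\[
\alpha_i=A_{k(i)}[i_1,i_2],\qquad
\beta_i=\begin{cases}x_{i_2}&\text{if }k(i)=k,\\0&\text{otherwise.}\end{cases}
\]
This string displays the entire list, with $x$ written alongside the $k$th system. These strings are distinct for distinct pairs $(k,x)$. They have a common length $\ell$, with $b^D\le\ell\le b^{D+1}$ for large $b$. Let
\[
V=\{\word{k,x}: x\text{ is a solution of }A_k\}.
\]

\begin{stmt}
\label{st:automata}
For all large $b$ and every list, there is a distribution on automata with at most $b^6$ states such that every automaton in its support accepts all of $V$, and each string outside $V$ of length at most $b^{\log b}$ is accepted with probability at most $b^{-1/(2D)}$.
\end{stmt}

\begin{proof}
We use polynomial fingerprints. Fix a prime $q$ with $b^2<q\le2b^2$. For $r\in(\F_q^*)^D$, write $r^i=r_1^{i_1}\cdots r_D^{i_D}$ and put $r_{D+1}=1$.

For any fixed $r$ and $f:\Gamma\to\F_q$, a machine with $q$ states can compute $\sum_i f(\alpha_i,\beta_i)r^i$ on full $D$-blocks. It keeps one value $\sigma\in\F_q$, initially $0$, and applies the updates
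\[
\sigma\leftarrow(\sigma+f(\alpha,\beta))/r_1\ \text{ on a letter }(\alpha,\beta),
\qquad
\sigma\leftarrow\sigma\, r_j^{\,b}/r_{j+1}\ \text{ on }\#_j .
\]
To see this, let $e_j$ count the $(j-1)$-blocks completed since the last $\#_j$, or since the start if there has been none. A letter has index $e$ and increases $e_1$ by one. The symbol $\#_j$ changes $e_j$ from $b$ to $0$ and, if $j<D$, increases $e_{j+1}$ by one. So $\sigma r^e$ always equals the sum over the letters read so far, and $e=0$ at the end.

Choose $r$ uniformly from $(\F_q^*)^D$, and choose $p$ uniformly among the primes up to $b^{1/D}$. The automaton accepts if its input passes four tests, which are run in parallel.
\begin{itemize}
\item[(i)] The input is a $D$-block; $\beta$ is constant within each $1$-block; exactly one $2$-block contains a letter with $\beta=1$; and the first letter of that $2$-block has $\beta=1$.
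\item[(ii)] For $1\le j\le D$, the number of children of every $j$-block is congruent to $b$ modulo $p$.
\item[(iii)] The machine above, with $f(\alpha,\beta)=\alpha$, ends at the value $\sum_iA_{k(i)}[i_1,i_2]\,r^i$.
\item[(iv)] The machine above, with $f(\alpha,\beta)=\alpha\beta$ and with $(r_1,1,\ldots,1)$ in place of $r$, ends at $0$.
\end{itemize}
Test (i) defines a regular language that depends only on $d$. Test (ii) needs $D$ counters modulo $p$ and a rejecting state, so at most $b+1$ states. Reading the symbols in binary costs a constant factor. The total number of states is $O(bq^2)=O(b^5)$, which is at most $b^6$ for large $b$.

Every $\word{k,x}$ passes (i)--(iii), and the value computed on it in (iv) is $\sum_{i_1}(A_kx)_{i_1}r_1^{i_1}$. Hence all of $V$ is accepted. Now consider a string outside $V$, of length at most $b^{\log b}$, that passes (i). There are three cases.

If the string is not full, some block has $b'\ne b$ children. The number $|b'-b|$ has at most $\log^2b$ prime divisors, and there are $\Omega(b^{1/D}/\log b)$ choices of $p$. So the string passes (ii) with probability $O(b^{-1/D}\log^3b)$.

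If the string is full but some $\alpha_i$ differs from $A_{k(i)}[i_1,i_2]$, then (iii) requires a nonzero polynomial over $\F_q$ of total degree less than $Db$ to vanish at $r$. By the Schwartz--Zippel lemma, this has probability at most $Db/(q-1)\le D/b$.

In the remaining case, (i) implies that the string is $\word{k,x}$ for some $k$ and $x$, and $A_kx\ne0$. The entries of $A_kx$ have absolute value at most $2b<q$. So (iv) requires a nonzero polynomial of degree less than $b$ to vanish at $r_1$, which has probability at most $1/b$.

Each of the three bounds is at most $b^{-1/(2D)}$ for large $b$.
\end{proof}

\xhdr{The reduction}
We can now combine the two parts.

\begin{proof}[Proof of \rf{st:hard}]
Let $d=\lceil(6\gamma+3)/\eps\rceil$, $\delta=1/(13D)$, and $n=b^6$. Since $\ell\le b^{d+3}$, we have $T=b^d\ge n^\gamma\ell^{1-\eps}$.

Let $I=(1,\ldots,t)$, where $t$ is uniform in $\{1,\ldots,T\}$. For a list from $U_b$, write $x^{(k)}$ for the solution of $A_k$. Define $F$ to feed the strings $\word{k,x^{(k)}}$, for $k$ in $I$, to the generator. If the last output $a_t$ has the form $\word{j,x}$, then $F$ returns $j$ and $x$. This takes time and advice $\poly(b)$. Because solutions are unique, $F$ wins whenever $a_t\in V-S_t$. By \rf{st:lists}, for infinitely many $b$ there is a list for which
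\[
\Pr[a_t\in V-S_t]\le1/T.
\]

Fix such a list, and let $K$ be the language of a random automaton from \rf{st:automata}. The examples belong to $K$ and do not depend on the choice of automaton, so $a_t$ is independent of $K$. Also $|a_t|\le\poly(b)\le b^{\log b}$ for large $b$. Therefore
\[
\Pr[a_t\in K-S_t]\le\Pr[a_t\in V-S_t]+\Pr[a_t\in K-V]\le\frac1T+b^{-1/(2D)}\le n^{-\delta}
\]
for large $b$. Some fixed $K$ in the support satisfies the same bound, and for a fixed $K$ the left side is the success rate. This $K$ is infinite by the pumping lemma, since it contains a string of length $\ell>n$.

For independent samples from $V$, use the same argument with $I$ consisting of $t$ independent uniform indices.
\end{proof}

\section{Generation via Approximate Counting}
\label{sec:easy}

In \rf{st:equiv}, (b) clearly implies (c), and (c) implies (a) by \rf{st:hard}. It remains to derive (b) from (a).

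We start from the method of Kleinberg, Peale and Reingold \cite{KPR}: keep a weight for each language, output an unseen string of maximum weight, and double the weight of each consistent language that excludes this string. Approximate counting lets us handle exponentially many weights. The new difficulty is that a string of maximum weight may be far too long to write down. We therefore search only among short strings, and show that this rarely harms any fixed automaton.

\xhdr{Levels and jumps}
Encode automata as binary strings, called \emph{codes}, in a standard way. Every code of length $k\ge1$ should describe an automaton with at most $k$ states (malformed codes describe the empty language), and every automaton with $n\ge2$ states should have a code of length $O(n\log n)$.

Let $\lambda_j=2^{2^j}$. The \emph{level} of step $t$ is the least $j\ge1$ with $\|S_t\|\le\lambda_j$; note that $\lambda_j\le\max(4,\|S_t\|^2)$. In a step $t$ of level $j$, the \emph{candidates} are the strings outside $S_t$ of length at most $2\lambda_j$, and a code is \emph{short} if its length is at most $j/2$. The step is a \emph{jump} if $w_{t+1}$ is not a candidate, that is, if $|w_{t+1}|>2\lambda_j$. The level increases after a jump, so there is at most one jump at each level.

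\begin{stmt}
\label{st:shorten}
If step $t$ is a jump, then some candidate $w'$ is accepted by exactly the same short codes as $w_{t+1}$.
\end{stmt}

\begin{proof}
Let $k=\lfloor j/2\rfloor$. The product of all automata with short codes has at most $2^{k2^{k+1}}\le2^{2^{2k}}\le\lambda_j$ states. From any string longer than $2\lambda_j$, we can therefore delete between $1$ and $\lambda_j$ consecutive letters without changing the state it reaches in this product. Apply this to $w_{t+1}$ until its length is at most $2\lambda_j$. The result is longer than $\lambda_j\ge\|S_t\|$, so it is not in $S_t$.
\end{proof}

\xhdr{The algorithm}
At the start of step $t$, each code of length $t$ enters with weight $4^{-t}$. Let $W_t$ be the total weight at this point, and let $W_t(x)$ be the weight of the codes that accept $x$. The generator outputs a candidate $a_t$ such that
\[
W_t(a_t)\ge W_t(x)-W_t/t^2\quad\text{for every candidate }x. \tag{$*$}
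\]
When $w_{t+1}$ arrives, each code that rejects it gets weight $0$, and each other code that rejects $a_t$ has its weight doubled. If step $t$ is a jump at level $j$, the weights of the codes that are not short are also divided by $j^2$.

\begin{stmt}
\label{st:weights}
If $K$ has a code of length $k\ge2$, the algorithm makes $O(k\log k)$ mistakes.
\end{stmt}

\begin{proof}
The weight of a code is multiplied by at most
$\mathbf{1}[\text{it accepts }w_{t+1}]+\mathbf{1}[\text{it rejects }a_t]$.
If step $t$ is not a jump, then by $(*)$ the updated weights total at most
\[
W_t(w_{t+1})+W_t-W_t(a_t)\le(1+t^{-2})W_t .
\]
If it is a jump at level $j$, the same bound holds for the short codes, using the candidate $w'$ from \rf{st:shorten} in place of $w_{t+1}$. The other codes contribute at most $2W_t/j^2$. The entering weights over all steps sum to $1$, so for every $t$,
\[
W_t\le\prod_{s\ge1}(1+s^{-2})\prod_{j\ge1}(1+2j^{-2})\le e^{\pi^2/2}<2^8 .
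\]

The code of $K$ never gets weight $0$. Since outputs are always outside $S_t$, its weight doubles after each mistake from step $k$ on. It is divided by $j^2$ at most once for each $j<2k$, and never for $j\ge2k$. After $M$ such mistakes we thus have $4^{-k}2^M/((2k)!)^2\le2^8$, so $M=O(k\log k)$. There are fewer than $k$ earlier steps.
\end{proof}

\begin{proof}[Proof of \rf{st:equiv}]
With $k=O(n\log n)$, the bound in \rf{st:weights} is $O(n\log^2n)$. We must show how to satisfy $(*)$.

Given the examples and the earlier outputs, the weight of any one code can be computed in polynomial time. At level $j$, it is an integer multiple of $4^{-t}(j!)^{-2}$. After scaling, $W_t(x)$ is therefore a $\#\mathrm{P}$ function of $x$ and the history. By Stockmeyer's theorem \cite{Stockmeyer}, any $\#\mathrm{P}$ function can be estimated within a factor $1\pm\xi$ by a deterministic algorithm with a $\Sigma_2^p$ oracle, in time polynomial in the input length and $1/\xi$. Take $\xi=1/(2t^2)$. A candidate that maximizes the estimate satisfies $(*)$. Candidates have polynomial length, so such a candidate can be found by binary search with a $\Sigma_3^p$ oracle.

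If $\NP\subseteq\Ppoly$ then $\Sigma_3^p\subseteq\Ppoly$, and the oracle can be replaced by advice. If $\mathrm{P}=\NP$ then $\Sigma_3^p=\mathrm{P}$, and no advice is needed.
\end{proof}

\section{Generation via Splicing}
\label{sec:splice}

\subsection{The Splicing Algorithm}

The generator for \rf{st:splice} is as follows. In step $t$, choose $s$ uniformly from $\{1,\ldots,t\}$, a uniformly random cut $(c,y)$ of $w_t$, and a uniformly random cut $(c',y')$ of $w_s$. Output $c[y']$ if it is not in $S_t$, and output $c'[y]$ otherwise.

\xhdr{Informal version of the argument}
If the two cuts lie in the same rectangle $R_X$, both possible outputs belong to $K$. The concern is that the adversary might order the examples so that the outputs have always been seen already. But the two examples and the two outputs form the two diagonals of a square, and splicing either diagonal produces the other. The adversary has to complete one diagonal first, and at that moment the generator has a chance to succeed.

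\xhdr{The proof}
A \emph{square} is a rectangle $\{c,c'\}\times\{y,y'\}$ whose four strings belong to $K$ and that satisfies $y\ne y'$, $c[y]\ne c'[y]$ and $c[y']\ne c'[y']$. Its \emph{diagonals} are $\{(c,y),(c',y')\}$ and $\{(c,y'),(c',y)\}$. The three inequalities ensure that no string occurs on both diagonals. A diagonal is \emph{completed} in the first step $t$ for which its strings are in $S_t$. A square is \emph{seen} if at least one of its diagonals is completed by step $T$.

\begin{stmt}
\label{st:squares}
The expected number of successes in the first $T$ steps is at least the number of seen squares divided by $T\ell^4$.
\end{stmt}

\begin{proof}
Consider a seen square. Its diagonals cannot be completed in the same step, since the example of that step would occur on both. Suppose the first is completed in step $t$. It consists of a cut of $w_t$ and a cut of some $w_s$ with $s\le t$. The generator makes exactly these choices in step $t$ with probability at least $1/(T\ell^4)$. It then succeeds, because the strings on the other diagonal are in $K$ and at least one of them is outside $S_t$. The choices determine the square, so no outcome of any step is counted twice.
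\end{proof}

\begin{proof}[Proof of \rf{st:splice}]
By \rf{st:squares}, it is enough to find $T^2/(8n)$ seen squares.

Declare a filler heavy if it is a substring of more than $T/(8n)$ of the $T$ examples. There are at most $8n\ell^2\le T/8$ heavy fillers, and hence at most $66n^2\ell^4$ basic ones. At least $7T/8$ examples are not themselves heavy. For each such $w_i$, use \rf{st:basic} to choose a node of its parse tree whose cut $(c_i,y_i)$ has a filler that is basic and not heavy. By the Cauchy--Schwarz inequality, there are at least $(7T/8)^2/n\ge3T^2/(4n)$ ordered pairs $(i,j)$ whose chosen nodes carry the same nonterminal.

For such a pair, $\{c_i,c_j\}\times\{y_i,y_j\}$ is a seen square unless $y_i=y_j$, or $c_j[y_i]=w_i$, or $c_i[y_j]=w_j$. Fix $i$. The first equation holds for at most $T/(8n)$ values of $j$, because $y_i$ is not heavy. The second leaves at most $\ell$ possibilities for $c_j$. Since $w_j=c_j[y_j]$ with $y_j$ basic, it holds for at most $66n^2\ell^5$ values of $j$. The third equation is symmetric to the second. The number of excluded pairs is therefore at most
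\[
\frac{T^2}{8n}+132\,Tn^2\ell^5\le\frac{T^2}{4n}.
\]
At least $T^2/(2n)$ ordered pairs remain. Each square arises from at most four of them, one for each ordering of each diagonal.
\end{proof}

\subsection{The Optimality of Splicing}

For the matching bound we use signed messages as examples, as in \cite{UV,DDS,JKO}. We check all the verification equations at once with a random linear combination, which lets the automaton devote nearly all of its states to one fingerprint.

\begin{proof}[Proof of \rf{st:tight}]
The assumption gives a strongly unforgeable signature scheme (\cite{Rompel}; see \cite[Section 6.5.2]{Goldreich}). That is, for security parameter $\kappa$, no circuit of size $\poly(\kappa)$ that has the public key and can request signatures can produce, with more than negligible probability, a valid message--signature pair that it was not given. We take messages of length $\kappa$ and signatures of one fixed length.

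Choose a key pair at random. By \rf{st:system}, the valid pairs correspond to the solutions of a system $A$ whose order $\ell$ is a fixed polynomial in $\kappa$. Let $\kappa=\lfloor n^{\zeta}\rfloor$, where the constant $\zeta>0$ is small enough that $\ell\le n^{\min(\eps,1/4)}$ for large $n$. Sign $T=n^\gamma$ distinct messages, and let $w_1,\ldots,w_T\in\{0,1\}^\ell$ be the corresponding solutions. Choose $t$ uniformly from $\{1,\ldots,T\}$. If $a_t$ is a solution outside $S_t$, it gives a forgery after $t\le\poly(\kappa)$ requests. For large $n$, this has probability at most $1/n$.

Take a prime $q$ between $n/(4\ell)$ and $n/(2\ell)$; then $q>2\ell$ for large $n$. Choose $\rho\in\F_q^\ell$ and $z\in\{0,1\}^{\lceil\log q\rceil}$ uniformly, and let
\[
K=\{x\in\{0,1\}^\ell: x_0=1,\ \rho^{\top}Ax=0\text{ in }\F_q\}\ \cup\ 0z\{0,1\}^* .
\]
This language is infinite and contains all the examples. An automaton for it stores a position and a partial sum, so it needs $\ell q+O(\log q)\le n$ states. The entries of $Ax$ are at most $2\ell<q$ in absolute value, so any fixed string that is not a solution belongs to $K$ with probability at most $1/q$. Since $a_t$ is independent of $\rho$ and $z$,
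\[
\Pr[a_t\in K-S_t]\le1/n+1/q\le5\ell/n .
\]
Now fix the keys, the signatures, $\rho$ and $z$ so as to preserve this bound.
\end{proof}

\section{Generation via Feedback}
\label{sec:feedback}

We now prove \rf{st:feedback}. Think of a matrix whose rows are contexts and whose columns are fillers. The rectangles $R_X$ are hidden in this matrix, and a flagged output identifies an entry outside all of them. If we restrict attention to $N$ rows and columns, then roughly $N$ flags are enough to steer the outputs toward valid entries, provided that we can keep pointing to distributions of unseen entries that put noticeable mass on the rectangles. The main task is to find such distributions while keeping $N$ much smaller than $T$.

There are two ways to do this. If new examples are mostly recombinations of frequent pieces, then the frequent pieces serve as rows and columns, and each new example points to a valid entry. If they are not, then the examples contain many different contexts and many different fillers for one nonterminal. Combining these gives far more than $T$ valid strings, which the adversary cannot use up. Our algorithm tries the first way, and if it collects too many flags, the examples that followed those flags supply the material for the second.

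\subsection{Selecting Entries of a Matrix}

A \emph{selector} with parameters $N$ and $\eta$ works in rounds. In each round it is offered a nonempty finite set $P$ of context--filler pairs and picks one of them. We may then \emph{update} it with a probability distribution on $P$, or leave it unchanged. At most $N$ different contexts and fillers may appear over all the rounds.

The following statement is a version of matrix multiplicative weights \cite{TRW}, close to its use for matrix prediction in \cite{HKS}. Comparing the output with another unseen string that could have been chosen is also the principle behind \cite{KPR}. We include a proof of the form that we need.

\begin{stmt}
\label{st:selector}
For rational $\eta\in(0,1/8]$ there is a deterministic selector with the following property. Suppose it receives $m$ updates $\mu_1,\ldots,\mu_m$, and $R$ is a rectangle containing none of the pairs picked in those $m$ rounds. Then
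\[
\sum_{i=1}^m\mu_i(R)\le16\eta m+\frac{N\ln(N+m)}{2\eta}.
\]
For rational distributions, it runs in time polynomial in $N$ and the total size of its input.
\end{stmt}

\begin{proof}
Assign each context and each filler its own coordinate of $\mathbb{R}^N$ when it first appears. For $\pi=(c,y)$ let $E_\pi=e_ce_y^\top+e_ye_c^\top$, so that $E_\pi^2=e_ce_c^\top+e_ye_y^\top$. The selector keeps a symmetric matrix $Z$, initially $0$. It picks a pair $\pi^*\in P$ whose entry in $\exp(Z)$ is within $1$ of the maximum over $P$. On an update $\mu$, it forms
\[
G=\E_{\pi\sim\mu}[E_\pi]-E_{\pi^*},\qquad
\Delta=\E_{\pi\sim\mu}[E_\pi^2]+E_{\pi^*}^2,\qquad
H=\eta G-8\eta^2\Delta,
\]
and adds $H$ to $Z$.

The matrix $\Delta$ is diagonal, with trace $4$ and $0\preceq\Delta\preceq2I$. Also $\|G\|\le2$, so $\|H\|\le1/2$. For symmetric matrices we have $(A-B)^2\preceq2A^2+2B^2$ and $(\E A)^2\preceq\E[A^2]$. These give $G^2\preceq2\Delta$ and
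\[
H^2\preceq2\eta^2G^2+128\eta^4\Delta^2\preceq(4\eta^2+256\eta^4)\Delta\preceq8\eta^2\Delta .
\]
It follows that $\exp(H)\preceq I+H+H^2\preceq I+\eta G$. The choice of $\pi^*$ gives $\tr(\exp(Z)G)\le2$. By the Golden--Thompson inequality,
\[
\tr\exp(Z+H)\le\tr(\exp(Z)\exp(H))\le\tr\exp(Z)+2\eta .
\]
After $m$ updates, $\tr\exp(Z)\le N+m$, so every eigenvalue of $Z$ is at most $\ln(N+m)$.

Write $R=C\times Y$, and let $v\in\{0,1\}^N$ indicate the coordinates assigned to members of $C$ and $Y$. Then $v^\top E_\pi v$ is $2$ if $\pi\in R$ and $0$ otherwise, and $v^\top\Delta v\le4$. Hence
\[
N\ln(N+m)\ge v^\top Zv\ge2\eta\sum_i\mu_i(R)-32\eta^2m,
\]
which is the required bound. Finally, $Z$ is rational and $\|Z\|\le m$, so $O(m+1)$ terms of the Taylor series give every entry of $\exp(Z)$ to within $1/2$.
\end{proof}

\subsection{An Algorithm for Context-Free Languages}

We first describe a \emph{run} of the algorithm with integer parameters $g\ge1024$ and $h\ge1$, where $h^3\le2^g$. Here $h^3$ is a bound on the step number, and $g$ is a guess for the size of the grammar and the lengths of the examples. A run may begin at any step, and $S_t$ always includes the examples from before the run. Set
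\[
m=h^2g^{18},\qquad\eta=g^{-7}.
\]

In each step $t$, the algorithm forms a set $P_t$ of pairs $(c,y)$ with $c[y]\notin S_t$, offers it to a selector, and outputs $c[y]$ for the pair that is picked. If $P_t$ is empty, it outputs $w_t$ and makes no update. It also keeps a list of \emph{recorded} examples, initially empty. We assume for now that $t\le h^3$ and that recorded examples have length at most $g$.

\xhdr{The first phase}
This phase lasts until $m$ examples have been recorded. At any given time, a filler is heavy if it occurs in cuts of at least $hg^{17}$ recorded examples, and a context is heavy if it occurs in cuts of at least $g^{14}$ recorded examples. The set $P_t$ consists of the pairs $(c,y)$ with $c$ heavy, $y$ basic, and $c[y]\notin S_t$.

If step $t$ is flagged, the algorithm does two things when $w_{t+1}$ arrives. If any cuts of $w_{t+1}$ lie in $P_t$, it updates the selector with the uniform distribution on those cuts. Then, in either case, it records $w_{t+1}$.

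The recorded examples have at most $mg^2$ cuts in total. So at most $h^2g^6$ contexts and at most $hg^3$ fillers ever become heavy, and we can use a selector with $N=3h^2g^6$.

\xhdr{The second phase}
No further examples are recorded. Call a cut of a recorded example a \emph{recorded cut}. The \emph{splice} of an ordered pair of recorded cuts is the pair $(c,y)$ formed from the context of the first and the filler of the second. The set $P_t$ consists of all splices with $c[y]\notin S_t$, and we use a new selector with $N=2mg^2=2h^2g^{20}$.

If step $t$ is flagged and $P_t$ is nonempty, the algorithm updates the selector with the following distribution: the splice of a uniformly random ordered pair of recorded cuts, conditioned on lying in $P_t$.

\xhdr{Analyzing the algorithm}
Suppose that $K$ has a grammar of size $n\le g$. Updates occur only after flagged steps, and the pair $(c,y)$ picked in such a step has $c[y]\notin K$. It therefore lies in no $R_X$, and \rf{st:selector} applies to every $R_X$. Each selector receives at most $h^3$ updates, so the logarithm in \rf{st:selector} is at most $\ln(3h^3g^{20})\le g$.

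The key fact is that the first phase can end only if the recorded examples are diverse.

\begin{stmt}
\label{st:diverse}
If the first phase ends, then for some nonterminal $X$ there is a set $Q\subseteq R_X$ of at least $m/(3g)$ recorded cuts, in which each context occurs at most $g^{14}$ times and each filler occurs at most $hg^{17}$ times.
\end{stmt}

\begin{proof}
Call a recorded example $w_{t+1}$ \emph{covered} if one of its parse cuts lies in $P_t$. A covered example causes an update that gives mass at least $1/g^2$ to some $R_X$. Summing \rf{st:selector} over the at most $g$ nonterminals, the number of covered examples is at most
\[
g^3\left(\frac{16m}{g^7}+\frac{3h^2g^6\cdot g\cdot g^7}{2}\right)
=m\left(\frac{16}{g^4}+\frac{3}{2g}\right)\le\frac m2 .
\]
So at least $m/2-g^{14}\ge m/3$ recorded examples are uncovered and are not among the first $g^{14}$ to be recorded.

Let $w_{t+1}$ be such an example, and consider heaviness as it stood in step $t$. The context consisting of two empty strings was heavy, since it occurs in a cut of every example. If $w_{t+1}$ were basic, the cut at the root of its parse tree would lie in $P_t$, and it would be covered. So it is not basic, and by \rf{st:basic} it has a parse cut $(c,y)$ with $y$ basic and not heavy. This cut is not in $P_t$, although $c[y]=w_{t+1}\notin S_t$. Hence $c$ was not heavy either.

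Choose one such cut for each of these examples. A context becomes heavy once it has occurred in $g^{14}$ recorded examples, so it appears in at most $g^{14}$ chosen cuts. Likewise, a filler appears in at most $hg^{17}$ of them. At least $m/(3g)$ chosen cuts lie in a single $R_X$, and we let $Q$ consist of these.
\end{proof}

\begin{stmt}
\label{st:run}
If $K$ has a grammar of size at most $g$, a run receives fewer than $h^2g^{35}$ flags.
\end{stmt}

\begin{proof}
The first phase receives at most $m$ flags. Suppose it ends, and take $X$ and $Q$ from \rf{st:diverse}. There are at least $m^2/(9g^2)$ ordered pairs of cuts from $Q$. Their splices $(c,y)$ all lie in $R_X$, and satisfy $|c[y]|\le2g$.

Consider a step $t$ of the second phase. A string of length at most $2g$ has at most $3g^2$ cuts, and each cut is the splice of at most $g^{14}\cdot hg^{17}$ pairs from $Q$. The number of pairs from $Q$ whose splice has $c[y]\in S_t$ is therefore at most
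\[
h^3\cdot3g^2\cdot hg^{31}=3h^4g^{33}\le\frac{m^2}{18g^2}.
\]
So at least $m^2/(18g^2)$ pairs have their splice in $R_X\cap P_t$. There are at most $m^2g^4$ ordered pairs of recorded cuts in all. Thus $P_t$ is nonempty, and every flag causes an update that gives $R_X$ mass at least $1/(18g^6)$.

If the second phase receives $m'$ flags, then \rf{st:selector} gives
\[
\frac{m'}{18g^6}\le\frac{16m'}{g^7}+h^2g^{28}.
\]
Since $16/g^7\le1/(36g^6)$, we get $m'\le36h^2g^{34}$, and $m+m'<h^2g^{35}$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of \rf{st:feedback}]
Begin with $h=1$ and $g=1024$. Double $h$ whenever the step number exceeds $h^3$. Double $g$ whenever $h^3>2^g$, or an example longer than $g$ is about to be recorded, or the current run has received $h^2g^{35}$ flags. After any change, abandon the current run and start a new one. Every run then satisfies the assumptions under which it was described.

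During the first $T$ steps, $h\le2T^{1/3}$. By \rf{st:run}, $g$ is not doubled during these steps once it is at least $\max(n,\ell,3+\log T)$. Hence $g=O(n+\ell+\log T)$. There are $O(\log T+\log g)$ runs, each with at most $h^2g^{35}$ flags, for a total of $T^{2/3}\poly(n,\ell,\log T)$. The examples are distinct binary strings, so $\log T\le\ell+1$, and the bound follows.

In step $t$, both $h$ and $g$ are $O(\|S_t\|)$: a doubling of $g$ requires an example longer than $g$, or at least $g$ flags, or $g<3\log h$. So the sets $P_t$, the update distributions and the selectors can all be handled in time polynomial in $\|S_t\|$.
\end{proof}

As in \cite{KM}, the model allows a generator to repeat an output until the adversary presents it. The result does not depend on this allowance. Apart from the estimate of $\log T$, the proof uses the length bound only for recorded examples. Suppose then that all mistakes are flagged, that every successful output is fed back as the next example, and that the adversary supplies a new example of length at most $\ell$ only at the start and after each flag. After $T$ steps we hold $T$ distinct strings of $K$, and the generator has produced all but $T^{2/3}\poly(n,\ell,\log T)$ of them itself.

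\section{Concluding Remarks}
\label{sec:final}

With unlimited computation, generation needs only examples and a countable list of candidates. In polynomial time, our results identify two further ingredients. One is the ability to substitute phrases for one another, which by itself gives a success rate of about $1/n$. The other is feedback, which raises this rate to nearly $1$. If one-way functions exist, neither suffices alone. Substitution without feedback is limited by \rf{st:tight}. Feedback without such structure fails for the language of validly signed messages, since anyone with the public key can supply the flags \cite{JKO}.

Several questions remain. The worst-case lower bound \rf{st:hard} uses strings that are polynomially longer than the number of states. It excludes mistake bounds of the form $\poly(n)\,\ell^{1-\eps}$, but for bounds that are arbitrary polynomials in both $n$ and $\ell$, we rely on one-way functions, as does \cite{JKO}. It would be interesting to find the exact assumption needed there. We also do not know the best exponent of $T$ in \rf{st:feedback}, or whether the dependence on $T$ can be removed.

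Finally, our algorithms make no promise about breadth. The generator of Section \ref{sec:feedback} may settle on recombinations of a small part of its examples, and it never constructs a grammar for $K$. How much of a context-free language an efficient generator can cover while remaining valid is, to our knowledge, open.

\end{document}
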